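\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\begin{document}
\title{Gravitating Abelian Higgs strings beyond the Bogomolny limit:\\ existence and the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard model of a straight cosmic string is a static, cylindrically symmetric solution of the Einstein--Abelian Higgs equations. Existence proofs have so far required equal Higgs and vector masses, in which case the equations reduce to first order. We treat every mass ratio and every winding number. We prove that there is a critical gravitational coupling $\gamma_*$ such that an asymptotically conical string exists if and only if $\gamma<\gamma_*$, and that the same holds for strings with Melvin asymptotics. An asymptotically cylindrical string exists at $\gamma=\gamma_*$, while for $\gamma>\gamma_*$ every solution with a regular axis ends at a finite distance from it. This establishes the existence diagram for open strings found numerically by Christensen, Larsen and Verbin. We also show that every deficit angle in $(0,2\pi)$ occurs, bound $\gamma_*$ from both sides, and find its leading behaviour for small and large mass ratios.
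\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the system
\begin{subequations}\label{eq:sys}
\begin{align}
(Wf')'&=W\left(P^2/L^2+f^2-1\right)f,\label{eq:f}\\
(N^2P'/L)'&=\alpha N^2f^2P/L,\label{eq:P}\\
(NLN')'&=\gamma W(B-U),\label{eq:N}\\
(N^2L')'&=-\gamma W\left(B+U+P^2f^2/L^2\right),\label{eq:L}\\
\frac{N'}{N}\left(\frac{N'}{N}+\frac{2L'}{L}\right)&=\gamma\left(\frac{f'^2}{2}+B-\frac{V}{2L^2}\right),\label{eq:con}
\end{align}
\end{subequations}
for real functions $f,P,N,L$ of $r>0$. Here $\alpha$ and $\gamma$ are positive numbers and
\begin{align*}
W=N^2L,\qquad B=\frac{P'^2}{2\alpha L^2},\qquad U=\frac{(1-f^2)^2}{4},\qquad V=P^2f^2+2L^2U.
\end{align*}
These are the Einstein--Abelian Higgs equations for the metric $N^2(-dt^2+dz^2)+dr^2+L^2d\varphi^2$, the Higgs field $\Phi=vfe^{in\varphi}$ with potential $\lambda(|\Phi|^2-v^2)^2/4$, and the gauge field $e^{-1}(n-P)\,d\varphi$. Lengths are measured in units of $(\lambda v^2)^{-1/2}$, the couplings are $\alpha=e^2/\lambda$ and $\gamma=8\pi Gv^2$, and the integer $n\geq1$ is the winding number \cite{Gar85,CLV}. Regularity on the axis means that
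\begin{align}\label{eq:axis}
f(0)=0,\quad P(0)=n,\quad P'(0)=0,\quad N(0)=1,\quad N'(0)=0,\quad L(0)=0,\quad L'(0)=1.
\end{align}
By an \emph{open string} we mean a solution of Eqs.\ \eqref{eq:sys} and \eqref{eq:axis} of class $C^1[0,\infty)\cap C^2(0,\infty)$ with $N,L>0$ for all $r>0$. Nothing is assumed at infinity. An open string is called
\begin{itemize}
\item \emph{conical} if $N$ and $L'$ have finite positive limits as $r\to\infty$; its deficit angle is then $2\pi(1-L'(\infty))$;
\item \emph{Melvin} if $r^{-2/3}N$ and $r^{1/3}L$ have finite positive limits;
\item \emph{cylindrical} if $N$ and $L$ have finite positive limits.
\end{itemize}

System \eqref{eq:sys} couples the Nielsen--Olesen vortex \cite{NO} to gravity, and it is the field-theoretic basis for describing a cosmic string by a cone. Garfinkle \cite{Gar85} derived the equations and related the deficit angle to the energy of the string. Numerical solutions followed \cite{LM87}, and it was observed that for large $\gamma$ the spacetime closes up or becomes singular at a finite radius \cite{LG89,Ort91}. Simulations of such supermassive strings show inflation of the core \cite{Cho98,LTV98}. Christensen, Larsen and Verbin \cite{CLV} mapped the $(\alpha,\gamma)$ plane numerically for $n=1$. They found a curve $\gamma_*(\alpha)$ with a conical and a Melvin string below it, a cylindrical string on it, and no open string above it. Later computations agree with this picture \cite{BL00,SM26}.

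The rigorous results cover two special cases. In flat space, $\gamma=0$, symmetric vortices exist for all $\alpha$ and $n$ \cite{BC89}; see \cite{AS26} for recent work on large $n$. In the Bogomolny case $\alpha=2$ one can put $N=1$ and pass to first-order equations \cite{Lin87,CG88}, whose existence theory is well developed, also without symmetry and on compact surfaces \cite{CHMY,Yan95,GPY}. For $\alpha\neq2$ this reduction is lost, and the action cannot be minimised because its gravitational part is indefinite. We know of no earlier proof of the existence of a gravitating string with $\alpha\neq2$, of a Melvin string for any $\alpha$, or of a sharp threshold in $\gamma$ for the full system.

We prove that for every $\alpha>0$ and $n\geq1$ there is a number $\gamma_*=\gamma_*(\alpha,n)\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(A)] Every open string is conical, Melvin or cylindrical. Up to the sign of $f$, it satisfies $f\to1$ and $P\to0$ exponentially fast.
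\item[(B)] A conical string exists if and only if $\gamma<\gamma_*$. A Melvin string exists if and only if $\gamma<\gamma_*$. A cylindrical string exists for $\gamma=\gamma_*$. There is no open string for $\gamma>\gamma_*$.
\item[(C)] For $\gamma<\gamma_*$ there is a conical string of least deficit angle $\delta(\gamma)$. The function $\delta$ is a continuous increasing bijection from $(0,\gamma_*)$ onto $(0,2\pi)$.
\item[(D)] As functions of $\alpha$, $\gamma_*$ is nondecreasing and $\gamma_*/\sqrt\alpha$ is nonincreasing. Moreover
\begin{align}\label{eq:range}
\min\{2,\sqrt{2\alpha}\}\leq n\gamma_*\leq\max\{2,\sqrt{2\alpha}\},
\end{align}
and for fixed $n$
\begin{align}\label{eq:asym}
\gamma_*=\frac{2+o(1)}{n^2\ln(1/\alpha)}\quad(\alpha\to0),\qquad
\gamma_*=\frac{1+o(1)}{6}(\ln\alpha)^2\quad(\alpha\to\infty).
\end{align}
\end{enumerate}
In particular, the power law $\gamma_*\approx1.64\,\alpha^{0.275}$ fitted in \cite{CLV} cannot persist at either end. The first formula in \eqref{eq:asym} is consistent with the absence of well-behaved static global strings \cite{GOR89}.

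The proof takes $\ln(NL)$ as the independent variable and solves two of the Einstein equations by quadrature. What remains is a nonlocal minimisation problem. Eliminating the metric through a constraint is an old idea, used for gravitating monopoles in \cite{NWP76}, and for conical strings our functional is, up to a factor, Thorne's C-energy \cite{Tho65}. The C-energy of a Melvin string is infinite. We show that it has a renormalised version which is still bounded below, and that the two minimisation problems have admissible configurations for exactly the same $\gamma$. This is why both kinds of strings disappear at the same coupling.

Section \ref{sec:open} derives the properties shared by all open strings and proves (A). In Section \ref{sec:exist} we define $\gamma_*$ and prove (B). Statements (C) and (D) are proved in Section \ref{sec:gamma}. Section \ref{sec:summary} lists the questions that remain open.

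\section{Properties of open strings}\label{sec:open}
In this section $(f,P,N,L)$ is an arbitrary open string. Throughout the paper $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Monotone quantities}
Let
\begin{align*}
\nu=\frac{N'}{N},\quad A=NLN',\quad Q=N^2L',\quad y=A+Q=N(NL)',\quad \theta=\frac{W'}{W}=\frac{2A+Q}{W},
\end{align*}
and let $\rho=f'^2/2+B+V/(2L^2)$ be the energy density. We have $y(0)=1$ and
\begin{subequations}
\begin{align}
y'&=-\gamma N^2V/L,\label{eq:y0}\\
(y/N^4)'&=-(L/N^2)\left(2\nu^2+\gamma f'^2+2\gamma B\right),\label{eq:y4}\\
(y/N^2)'&=-L\left(\nu^2+\gamma\rho\right),\label{eq:y2}\\
\theta'&=-2\nu^2-(L'/L)^2-\gamma\left(f'^2+B+U\right).\label{eq:theta}
\end{align}
\end{subequations}
The first identity is the sum of Eqs.\ \eqref{eq:N} and \eqref{eq:L}. It turns Eq.\ \eqref{eq:con} into $2A(2y-A)=\gamma W^2(f'^2+2B)+Wy'$, which is the second. The third follows from $2(y/N^2)'=y'/N^2+N^2(y/N^4)'$. For the fourth, compute $W''=2A'+Q'$ from Eqs.\ \eqref{eq:N} and \eqref{eq:L} and use Eq.\ \eqref{eq:con}.

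Since $\theta^2\leq3[2\nu^2+(L'/L)^2]$, Eq.\ \eqref{eq:theta} gives $\theta'\leq-\theta^2/3$. Thus $W^{1/3}$ is concave and positive on $(0,\infty)$, so $0\leq\theta\leq3/r$. Integrating Eq.\ \eqref{eq:theta} we get
\begin{align}\label{eq:tail}
\int_r^\infty\left[2\nu^2+(L'/L)^2+\gamma\left(f'^2+B+U\right)\right]dr\leq\frac3r.
\end{align}
By the Cauchy--Schwarz inequality, $\ln N$ and $\ln L$ change by a bounded amount on each interval $[r,2r]$. Hence $N^{\pm1}$ and $L^{\pm1}$ grow at most polynomially.

Next we show that $y>0$. If $V$ vanished on an interval, we would have $f^2=1$ and $P=0$ there, and the linear equation \eqref{eq:P} would give $P\equiv0$. So $y$ is strictly decreasing. If $y$ is not everywhere positive, then by Eqs.\ \eqref{eq:y0} and \eqref{eq:y4} we have $y\leq-c$ and $y\leq-cN^4$ for large $r$. It follows that $y^4\geq c^4N^4$, so $(NL)'=y/N\leq-c$, contradicting $NL>0$. Therefore $0<y\leq1$, and Eq.\ \eqref{eq:y2} gives $0<y/N^2\leq1$ and
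\begin{align}\label{eq:garf}
\int_0^\infty L\left(\nu^2+\gamma\rho\right)dr=1-\lim_{r\to\infty}\frac{y}{N^2}\leq1.
\end{align}
For conical strings this is the formula of \cite{Gar85} for the deficit angle.

\subsection{Asymptotic behaviour at infinity}\label{sec:infty}
We now prove (A) in three steps.

\textit{Step 1.} We have $|f'||1-f^2|\leq f'^2+U$, which is integrable at infinity by \eqref{eq:tail}. So $f$ has a finite limit. It equals $\pm1$ because $U$ is integrable, and we choose the sign of $f$ so that $f\to1$.

Since $L'=y/N^2-L\nu$, inequality \eqref{eq:garf} shows that $L_{\max}=\max_{[0,r]}L$ satisfies $L_{\max}\leq r+\sqrt{rL_{\max}}$. Thus $L\leq3r$. By \eqref{eq:garf} again, $P^2f^2/L$ is integrable, so $\liminf_{r\to\infty}|P|=0$. With $w=N^2/L$, Eq.\ \eqref{eq:P} gives
\begin{align*}
(wPP')'=w\left(P'^2+\alpha f^2P^2\right).
\end{align*}
Neither $f$ nor $P$ vanishes on an interval, so $wPP'$ is strictly increasing. If it were nonnegative at some $r>0$, then $P^2$ would increase from there on, which is impossible. Hence $P>0$ and $P'<0$ for $r>0$, and $P\to0$.

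\textit{Step 2.} Let $p=-P'/P>0$ and $g=w'/w=2\nu-L'/L$. Then
\begin{align*}
(\ln p)'=p-\alpha f^2/p-g,\qquad\int_r^\infty g^2\,dr\leq\frac9r.
\end{align*}
Choose $r_0$ so that $9/(\sqrt\alpha\,r_0)<\ln2$ and $f^2\geq1/2$ for $r\geq r_0$. Wherever $r\geq r_0$ and $p\leq\sqrt\alpha/2$, we have
\begin{align*}
(\ln p)'\leq-\frac{\sqrt\alpha}{2}+|g|\leq-\frac{\sqrt\alpha}{4}+\frac{g^2}{\sqrt\alpha}.
\end{align*}
If $p\leq\sqrt\alpha/4$ at some $r\geq r_0$, then $p$ stays below $\sqrt\alpha/2$ and decays exponentially, so that $P(\infty)>0$. This is false, hence $p>\sqrt\alpha/4$ on $[r_0,\infty)$ and $P$ decays exponentially.

The function $\zeta=1-f$ tends to zero and solves $\zeta''+\theta\zeta'-f(1+f)\zeta=-fP^2/L^2$. The right side is exponentially small, so comparison with $\pm Ce^{-cr}$ for small $c$ shows that $\zeta$ is too. By Eqs.\ \eqref{eq:f} and \eqref{eq:P}, the functions $Wf'$ and $wP'$ converge exponentially fast. Their limits are zero, since otherwise $|f'|$ or $|P'|$ would be bounded below by a power of $r$. Thus $f'$ and $P'$ also decay exponentially.

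\textit{Step 3.} By Eqs.\ \eqref{eq:N} and \eqref{eq:L}, $A$ and $Q$ converge exponentially fast to limits $A_\infty$ and $Q_\infty$. We know that $y_\infty=A_\infty+Q_\infty\geq0$, and Eq.\ \eqref{eq:con} gives $A_\infty(A_\infty+2Q_\infty)=0$. Recall that $\nu=A/W$, $L'/L=Q/W$ and $W'=2A+Q\geq0$. There are three cases.
\begin{itemize}
\item If $y_\infty=0$, then $A_\infty=Q_\infty=0$. Both $\ln N$ and $\ln L$ converge, and the string is cylindrical.
\item If $y_\infty>0$ and $A_\infty=0$, then $\ln N$ converges and $L'\to y_\infty/N(\infty)^2$. The string is conical.
\item Otherwise $A_\infty=2y_\infty>0$ and $Q_\infty=-y_\infty$. Then $W=3y_\infty r+\mathcal O(1)$, so $\nu=2/(3r)+\mathcal O(r^{-2})$ and $L'/L=-1/(3r)+\mathcal O(r^{-2})$. The string is Melvin.
\end{itemize}
This proves (A).

We record one consequence. The Bogomolny estimate \cite{Bog76,CG88}
\begin{align*}
L\rho\geq|Pff'|+\frac{|P'||1-f^2|}{\sqrt{2\alpha}}\geq\frac12\min\{1,\sqrt{2/\alpha}\}\left|\left(P(1-f^2)\right)'\right|
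\end{align*}
and Eq.\ \eqref{eq:garf} show that every open string satisfies
\begin{align}\label{eq:bog}
\frac{n\gamma}{2}\min\{1,\sqrt{2/\alpha}\}\leq1-\lim_{r\to\infty}\frac{y}{N^2}\leq1.
\end{align}

\section{Existence of strings}\label{sec:exist}
Since $y>0$, along an open string we may use $s=\ln(NL)$ as the independent variable, with $ds/dr=y/W$. It ranges over $\mathbb R$ for conical and Melvin strings and over a half-line for cylindrical ones. A dot denotes $d/ds$. We write $\ell=\ln L$ and $\psi=\ln N=s-\ell$. For a triple $X=(f,P,\ell)$ of functions of $s$ and a sign $\sigma=\pm1$ we define
\begin{align}\label{eq:defs}
k_\sigma=2(\sigma-\dot\ell)^2+\gamma\dot f^2+\frac\gamma\alpha e^{-2\ell}\dot P^2,\qquad
K(s)=\int_{-\infty}^sk_+\,ds,\qquad
J_\gamma(X)=\gamma\int Ve^K\,ds,
\end{align}
where $V=P^2f^2+e^{2\ell}(1-f^2)^2/2$ as before. Integrals without limits are taken over the domain of $X$. For an open string, Eqs.\ \eqref{eq:y4} and \eqref{eq:y0} integrate to
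\begin{align}\label{eq:quad}
N^4=ye^K,\qquad y(s)=1-\gamma\int_{-\infty}^sVe^K\,ds.
\end{align}
In particular $J_\gamma=1-y_\infty\leq1$.

\subsection{The critical coupling}\label{sec:crit}
Let $\mathcal A_\sigma$ be the set of $X\in H^1_{\rm loc}(\mathbb R;\mathbb R^3)$ such that $(f,P)\to(0,n)$ as $s\to-\infty$, $(f,P)\to(1,0)$ as $s\to\infty$, and both
\begin{align*}
M(X)=\int\left(\dot f^2+\alpha^{-1}e^{-2\ell}\dot P^2\right)ds,\qquad
D(X)=\int_{-\infty}^02(1-\dot\ell)^2ds+\int_0^\infty2(\sigma-\dot\ell)^2ds
\end{align*}
are finite. These sets do not depend on $\alpha$ or $\gamma$. The derivative of $K+4(1-\sigma)\ell$ is $k_\sigma$, so on $\mathcal A_\sigma$ we can define
\begin{align}\label{eq:E}
E_\sigma(X)=\lim_{s\to\infty}\left[K+4(1-\sigma)\ell\right]=4(1-\sigma)\ell(0)+D+\gamma M.
\end{align}
For an open string the expression in brackets is $\ln(N^4/y)$ if $\sigma=1$ and $\ln(N^4L^8/y)$ if $\sigma=-1$. It has a finite limit for conical and Melvin strings, respectively. Thus conical strings belong to $\mathcal A_+$, Melvin strings belong to $\mathcal A_-$, and both have $J_\gamma<1$.

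For fixed $X$ and $\gamma_1<\gamma_2$, the definitions \eqref{eq:defs} give
\begin{align}\label{eq:Jmono}
\frac{\gamma_2}{\gamma_1}J_{\gamma_1}\leq J_{\gamma_2}\leq\frac{\gamma_2}{\gamma_1}e^{(\gamma_2-\gamma_1)M}J_{\gamma_1}.
\end{align}
We define the critical coupling by
\begin{align}\label{eq:gstar}
\gamma_*=\sup\{\gamma>0\;|\;J_\gamma(X)<1\mbox{ for some }X\in\mathcal A_+\}.
\end{align}
This set is nonempty by \eqref{eq:Jmono}, because $J_\gamma$ is finite when $\ell=s$ and $f,P$ take their limiting values for large $|s|$.

We need a cut-off. Let $X$ be of class $H^1_{\rm loc}$ on $(-\infty,s_0)$, where $s_0\leq\infty$. Suppose that $(f,P)$ tends to $(0,n)$ and $(1,0)$ at the two ends, and that $K(s)$ is finite for $s<s_0$. Given $\gamma_1<\gamma$, put $q=\sqrt{\gamma/\gamma_1}>1$ and
\begin{align*}
\tilde f=\min\{1,q|f|\},\qquad\tilde P=\max\{0,\,n-q(n-\min\{P,n\})\}.
\end{align*}
The derivatives grow in modulus at most by the factor $q$, and $\tilde V\leq q^2V$. Also $(\tilde f,\tilde P)=(1,0)$ on some interval $[s_1,s_0)$. We keep these values for all $s\geq s_1$ and continue $\ell$ beyond $s_1$ linearly with slope $\sigma$. For either sign this produces $\tilde X\in\mathcal A_\sigma$ with
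\begin{align}\label{eq:cut}
J_{\gamma_1}(\tilde X)\leq J_\gamma(X),\qquad M(\tilde X)\leq(\gamma/\gamma_1)M(X).
\end{align}
There are three consequences.
\begin{enumerate}
\item[(a)] \emph{If $\gamma<\gamma_*$, then each of $\mathcal A_+$ and $\mathcal A_-$ contains an element with $J_\gamma<1$.} Apply the cut-off to an element of $\mathcal A_+$ having $J<1$ at a larger coupling.
\item[(b)] \emph{If an open string exists, then $\gamma\leq\gamma_*$.} It has $J_\gamma\leq1$, so by \eqref{eq:cut} and \eqref{eq:Jmono} we have $J(\tilde X)<1$ at every coupling below $\gamma_1$, and $\gamma_1<\gamma$ is arbitrary.
\item[(c)] \emph{If $J_\gamma(X)<1$ for some $X\in\mathcal A_+\cup\mathcal A_-$, then $\gamma<\gamma_*$.} Take $\gamma_1=\gamma-\varepsilon$ and $\gamma_2=\gamma+\varepsilon$. Since $M(X)$ is finite, \eqref{eq:cut} and \eqref{eq:Jmono} give $J_{\gamma_2}(\tilde X)<1$ for small $\varepsilon$.
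\end{enumerate}
Facts (b) and (c) prove all the nonexistence statements in (B).

\subsection{Conical and Melvin strings}\label{sec:min}
Let $\gamma<\gamma_*$. We shall show that the functional
\begin{align}\label{eq:I}
I_\sigma(X;\gamma)=E_\sigma(X)-\ln\left(1-J_\gamma(X)\right)
\end{align}
attains its minimum on $\{X\in\mathcal A_\sigma\,|\,J_\gamma(X)<1\}$, and that this gives a conical string for $\sigma=1$ and a Melvin string for $\sigma=-1$. The set is nonempty by (a). The functionals $M$, $J_\gamma$ and $E_\sigma$ are invariant under translations of $s$. The proof has five steps.

\textit{Step 1.} For later use we allow the coupling to vary. Let $\gamma_j$ tend to any positive limit $\gamma$, and let $X_j\in\mathcal A_\sigma$ satisfy $J_{\gamma_j}(X_j)<1$ and $I_\sigma(X_j;\gamma_j)\leq C$. Replace $f_j$ by $\min\{|f_j|,1\}$ and $P_j(s)$ by $\max\{0,\inf_{(-\infty,s]}P_j\}$. This increases neither $k_\pm$ nor $V$. So we may assume that
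\begin{align}\label{eq:shape}
0\leq f\leq1,\qquad0\leq P\leq n,\qquad P\mbox{ is nonincreasing}.
\end{align}
We drop the index $j$ for the rest of this step. We have $E_\sigma\leq I_\sigma\leq C$, and the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:ell}
|\ell(s)-\ell(0)-s|\leq\sqrt{D|s|/2}\quad(s\leq0),\qquad|\ell(s)-\ell(0)-\sigma s|\leq\sqrt{Ds/2}\quad(s\geq0).
\end{align}
If $\sigma=1$, then $\ell$ takes all real values. We translate so that $\ell(0)=0$, and Eq.\ \eqref{eq:E} bounds $D$ and $M$.

If $\sigma=-1$, then $\ell\to-\infty$ at both ends, and we translate so that $\ell(0)=\max\ell$. By \eqref{eq:ell}, $\ell(s)\leq\ell(0)-|s|/2$ for $|s|\geq2D$. Therefore
\begin{align*}
n^2=\left(\int\dot P\,ds\right)^2\leq\alpha M\int e^{2\ell}ds\leq\alpha M(4D+2)e^{2\ell(0)}.
\end{align*}
Inserting this into Eq.\ \eqref{eq:E} we obtain
\begin{align*}
C\geq8\ell(0)+D+\gamma M\geq D+\gamma M-4\ln\frac{\alpha M(4D+2)}{n^2}.
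\end{align*}
Hence $D$ and $M$ are bounded, and the last two displays then bound $\ell(0)$ from both sides.

\textit{Step 2.} For either sign, $D$, $M$ and $|\ell(0)|$ are now bounded along the sequence. Pass to a subsequence on which $I_\sigma$ tends to its lower limit and $X_j$ converges to some $X$, weakly in $H^1_{\rm loc}$ and locally uniformly. The quantities $D$, $M$ and $K(s)$ are lower semicontinuous under this convergence, and by Fatou's lemma so is $J$. Moreover $1-J_{\gamma_j}(X_j)=e^{E_\sigma-I_\sigma}\geq c$. Thus
\begin{align}\label{eq:lsc}
J_\gamma(X)<1,\qquad I_\sigma(X;\gamma)\leq\liminf_{j\to\infty}I_\sigma(X_j;\gamma_j).
\end{align}
The limit satisfies \eqref{eq:shape}. To see that $X\in\mathcal A_\sigma$ we check its boundary values.

By \eqref{eq:ell}, the bound $(n-P_j(s))^2\leq\alpha M\int_{-\infty}^se^{2\ell_j}ds$ tends to zero as $s\to-\infty$, uniformly in $j$. So $P(-\infty)=n$. Since $J_\gamma(X)$ is finite and $K\geq0$, $f$ is square integrable near $-\infty$. As $\dot f\in L^2$, we get $f(-\infty)=0$. At the other end we use the function $\Gamma=K+2\ell$, which satisfies
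\begin{align}\label{eq:Gamma}
\dot\Gamma\geq2(1-\dot\ell)^2+2\dot\ell+\gamma\dot f^2\geq\frac32+\gamma\dot f^2.
\end{align}
The function $(1-f^2)^2e^\Gamma$ is integrable, so $1-f\in L^2(0,\infty)$ and $f(\infty)=1$. Finally $P^2f^2$ is integrable and $P$ is monotone, so $P(\infty)=0$.

Applying Steps 1 and 2 to a minimising sequence with $\gamma_j=\gamma$, we obtain a minimiser $X$ satisfying \eqref{eq:shape}.

\textit{Step 3.} For this minimiser put $\psi=s-\ell$ and \emph{define} $y$ by the second formula in \eqref{eq:quad}. Then
\begin{align*}
y(s)=1-J_\gamma+\gamma\int_s^\infty Ve^Kds,\qquad0<1-J_\gamma\leq y\leq1.
\end{align*}
Consider a smooth compactly supported variation of $X$. The variation $\delta K(s)=\int_{-\infty}^s\delta k_+\,ds$ is bounded, and $\delta E_\sigma=\int\delta k_+\,ds$. Changing the order of integration in $\delta J_\gamma$ we find
\begin{align*}
0=(1-J_\gamma)\,\delta I_\sigma=\int\left(y\,\delta k_++\gamma e^K\delta V\right)ds.
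\end{align*}
Thus $X$ is a weak solution of the Euler--Lagrange equations of $\mathcal L=y(s)k_+(X,\dot X)+\gamma e^{K(s)}V(X)$, in which $y$ and $K$ are regarded as given functions of $s$:
\begin{subequations}\label{eq:EL}
\begin{align}
\frac{d}{ds}(y\dot f)&=e^K\left[P^2-e^{2\ell}(1-f^2)\right]f,\\
\frac{d}{ds}(ye^{-2\ell}\dot P)&=\alpha e^Kf^2P,\label{eq:ELP}\\
\frac{d}{ds}(y\dot\psi)&=\frac{\gamma}{2\alpha}ye^{-2\ell}\dot P^2-\gamma e^{K+2\ell}U.
\end{align}
\end{subequations}
The first two equations show that $\dot f$ and $\dot P$ are continuous, and the third then does the same for $\dot\psi$. By iteration all the functions are smooth.

Along the minimiser the explicit $s$-derivative of $\mathcal L$ is $\dot yk_++\gamma\dot Ke^KV=0$. Hence the energy
\begin{align}\label{eq:H}
H=\dot X\cdot\partial_{\dot X}\mathcal L-\mathcal L=y(k_+-4\dot\psi)-\gamma e^KV=y\frac{d}{ds}\left(\ln y+K-4\psi\right)
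\end{align}
is constant. On $(-\infty,0)$ it is the sum of an $L^1$ function and an $L^2$ function, so $H=0$. Therefore $\ln y+K-4\psi$ is constant. A translation of $s$ adds a constant to $\psi$, so we can arrange that $ye^K=e^{4\psi}$. In particular $\psi(-\infty)=0$ and $\psi$ is bounded below.

Now put $N=e^\psi$, $L=e^\ell$, $W=N^2L=e^{s+\psi}$ and $r(s)=\int_{-\infty}^s(W/y)\,ds$. Then $r$ maps $\mathbb R$ onto $(0,\infty)$, and
\begin{align*}
y\frac{d}{ds}=W\frac{d}{dr},\qquad ye^K=N^4,\qquad y=N(NL)'.
\end{align*}
After multiplication by $y$, Eqs.\ \eqref{eq:EL} become Eqs.\ \eqref{eq:f}--\eqref{eq:N}. The relation $\dot y=-\gamma Ve^K$ becomes Eq.\ \eqref{eq:y0}, which together with Eq.\ \eqref{eq:N} gives Eq.\ \eqref{eq:L}. The relation $yH=0$ is Eq.\ \eqref{eq:con}. So we have a solution of system \eqref{eq:sys} on $(0,\infty)$.

\textit{Step 4.} We verify the conditions on the axis, with estimates that will be needed again. Let
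\begin{align*}
b=-N^2P'/L=-ye^{-2\ell}\dot P.
\end{align*}
By \eqref{eq:shape} and \eqref{eq:ELP}, $b$ is nonnegative and nonincreasing. The right side of Eq.\ \eqref{eq:ELP} is integrable near $-\infty$, because $J_\gamma$ is finite and $P\to n$. So $b$ has a finite limit $b_0$ there, and $0\leq b\leq b_0$.

Introduce $\tau\in\mathbb R$ by $d\tau=ds/y=dr/W$. Then $s_\tau=y$, $L=e^s/N$ and
\begin{align*}
P_\tau=-L^2b,\quad\psi_{\tau\tau}=\gamma e^{2s}\left(\frac{b^2}{2\alpha N^2}-N^2U\right),\quad f_{\tau\tau}=N^4\left[P^2-L^2(1-f^2)\right]f,\quad y_\tau=-\gamma N^4V.
\end{align*}
As $\tau\to-\infty$ we have $y\to1$, so $e^{2s}=\mathcal O(e^\tau)$. Since $\psi\to0$, it follows that $\psi$, $\psi_\tau$ and $P-n$ are $\mathcal O(e^\tau)$. Thus $f$ is a bounded solution of $f_{\tau\tau}=(n^2+\mathcal O(e^\tau))f$, so $f=\mathcal O(e^{n\tau})$, and then $1-y=\mathcal O(e^\tau)$. We may therefore fix the origin of $\tau$ so that $s-\tau\to0$ as $\tau\to-\infty$. Since $y\leq1$, we then have $s\leq\tau$ everywhere.

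We repeat the argument with constants that depend only on $\alpha$, $n$ and upper bounds for $\gamma$ and $b_0$. As long as $|\psi|\leq1$, we have $|P_\tau|+|\psi_{\tau\tau}|\leq Ce^{2\tau}$. By continuity there is a uniform $\tau_0$ such that $\psi$, $\psi_\tau$, $P-n$ and $P_\tau$ are $\mathcal O(e^{2\tau})$ for $\tau\leq\tau_0$. Hence $f_{\tau\tau}=(n^2+\mathcal O(e^{2\tau}))f$. After decreasing $\tau_0$, the usual Volterra iteration gives
\begin{align*}
f=ae^{n\tau}\left(1+\mathcal O(e^{2\tau})\right),\qquad f_\tau=nae^{n\tau}\left(1+\mathcal O(e^{2\tau})\right),
\end{align*}
and $0\leq f(\tau_0)\leq1$ gives $0\leq a\leq C$. Consequently $1-y$ and $s-\tau$ are $\mathcal O(e^{2\tau})$, and both $W$ and $r$ equal $e^\tau(1+\mathcal O(e^{2\tau}))$. Using $L'=(y-\psi_\tau)/N^2$ we arrive at
\begin{align}\label{eq:near}
f'=nar^{n-1}\left(1+\mathcal O(r^2)\right),\qquad P'=\mathcal O(r),\qquad N'=\mathcal O(r),\qquad L'=1+\mathcal O(r^2)
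\end{align}
on a uniform interval $0<r\leq r_1$, with $(f,P,N,L)\to(0,n,1,0)$ as $r\to0$. This gives \eqref{eq:axis}.

\textit{Step 5.} The minimiser is thus an open string with $y_\infty=1-J_\gamma>0$. By Section \ref{sec:infty} it is conical or Melvin, and $\dot\ell=Q/y$ tends to $1$ or $-1$ accordingly. Since $\dot\ell-\sigma\in L^2(0,\infty)$, it is conical for $\sigma=1$ and Melvin for $\sigma=-1$.

\subsection{The cylindrical string}
Open strings exist for all $\gamma<\gamma_*$, so \eqref{eq:bog} gives
\begin{align}\label{eq:upper}
n\gamma_*\leq\max\{2,\sqrt{2\alpha}\}.
\end{align}
In particular $\gamma_*$ is finite. Take $\gamma_j\uparrow\gamma_*$ and the conical strings just constructed. Equations \eqref{eq:P}--\eqref{eq:L} give $(Q-A)'=(\gamma/\alpha)(Pb)'$. Integrating this for a conical string we get the known relation \cite{Ver99,CLV}
\begin{align*}
1-\frac{n\gamma b_0}{\alpha}=y_\infty>0.
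\end{align*}
So $b_0$ is bounded along the sequence, and the estimates \eqref{eq:near} hold uniformly in $j$.

By \eqref{eq:tail}, $\ln N$ and $\ln L$ are then uniformly bounded on every interval $[r_1,R]$. The functions $f$, $P$ and $b$ are bounded too, so system \eqref{eq:sys} bounds all derivatives there. A subsequence therefore converges in $C^2_{\rm loc}(0,\infty)$ to a solution with $\gamma=\gamma_*$ and $N,L>0$. We may assume that the constants $a$ converge, so the limit satisfies \eqref{eq:near} and \eqref{eq:axis}. It is thus an open string. By (c) it is neither conical nor Melvin, so by (A) it is cylindrical. This completes the proof of (B).

\section{Behaviour of the critical coupling and the deficit angle}\label{sec:gamma}

\subsection{Allowed range}\label{sec:range}
We first recall the Bogomolny string \cite{Lin87,CG88,CHMY,Yan95}: for $\alpha=2$ and $\kappa=1-n\gamma/2>0$ there is a conical string with $L'(\infty)=\kappa$. For completeness we include the short shooting argument. Consider
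\begin{align*}
u_{xx}=-e^{2\kappa x}h(u),\qquad h(u)=(1-e^{2u})\exp\left(\gamma u-\gamma e^{2u}/2\right).
\end{align*}
For each $\beta\in\mathbb R$, a contraction argument gives a solution with $u=nx+\beta+\mathcal O(e^{2x})$ and $u_x=n+\mathcal O(e^{2x})$ as $x\to-\infty$, depending continuously on $\beta$. While $u<0$ we have $0<h(u)<1$, so
\begin{align}\label{eq:shoot}
0<n-u_x<\frac{e^{2\kappa x}}{2\kappa},\qquad0<nx+\beta-u<\frac{e^{2\kappa x}}{4\kappa^2}.
\end{align}
Let $S_1$ be the set of $\beta$ for which $u$ vanishes before $u_x$ does, and $S_2$ the set for which $u_x$ vanishes before $u$ does. The two functions cannot vanish together, as that would force $u\equiv0$. Both crossings are transversal, so $S_1$ and $S_2$ are open and disjoint.

Using \eqref{eq:shoot} for $x\leq(1-\beta)/n$ we see that large $\beta$ belong to $S_1$. If $\beta\notin S_2$, then $u$ increases to $0$ at a finite or infinite $x$, since a negative limit would give $u_{xx}\to-\infty$. It then crosses $[-1,-1/2]$ over an interval of length at least $1/(2n)$ lying in $x\geq-(1+\beta)/n$. For very negative $\beta$ this would reduce $u_x$ by more than $n$. So such $\beta$ belong to $S_2$. Hence some $\beta$ lies in neither set, and for it $u\uparrow0$ and $u_x\downarrow0$ as $x\to\infty$. Put
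\begin{align*}
f=e^u,\qquad P=u_x,\qquad N=1,\qquad L=\exp\left(\kappa x+\gamma u/2-\gamma e^{2u}/4\right),\qquad r=\int_{-\infty}^xL\,dx.
\end{align*}
Then $f'=Pf/L$, $P'=-L(1-f^2)$ and $L'=\kappa+\gamma P(1-f^2)/2$. These equations imply system \eqref{eq:sys} with $\alpha=2$, the conditions \eqref{eq:axis} hold, and $L'(\infty)=\kappa$.

Next we compare different values of $\alpha$. Suppose that
\begin{align}\label{eq:compare}
\gamma\leq\gamma_0\min\{1,\sqrt{\alpha/\alpha_0}\}.
\end{align}
Given $X\in\mathcal A_+$, let $\hat X=(f,P,\ell+\frac12\ln(\gamma_0/\gamma))$. Every term of $k_+$ and of $\gamma V$, evaluated for $\hat X$ at $(\alpha,\gamma)$, is at most the corresponding term for $X$ at $(\alpha_0,\gamma_0)$. The same is therefore true of $J$ and $I_+$. It follows that
\begin{align*}
\gamma_*(\alpha)\geq\gamma_*(\alpha_0)\min\{1,\sqrt{\alpha/\alpha_0}\}.
\end{align*}
This gives both monotonicity statements in (D), and with them the continuity of $\gamma_*$. The Bogomolny string shows that $\gamma_*(2)\geq2/n$. Taking $\alpha_0=2$ and recalling \eqref{eq:upper}, we obtain \eqref{eq:range}.

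\subsection{Deficit angle}
By Eq.\ \eqref{eq:quad}, every conical string has
\begin{align*}
I_+=\ln\frac{N(\infty)^4}{y_\infty^2}=-2\ln L'(\infty).
\end{align*}
So the minimiser of $I_+$ has the least deficit angle, namely $\delta(\gamma)=2\pi(1-e^{-m(\gamma)/2})$, where $m(\gamma)=\min I_+(\,\cdot\,;\gamma)$.

For fixed $X$, the set of $\gamma$ with $J_\gamma(X)<1$ is an open interval starting at zero, on which $I_+(X;\gamma)$ is continuous and strictly increasing; see \eqref{eq:E} and \eqref{eq:Jmono}. Hence $m$ is strictly increasing and upper semicontinuous. It is lower semicontinuous by \eqref{eq:lsc}. If $m$ stayed bounded as $\gamma\uparrow\gamma_*$, then \eqref{eq:lsc} would give $X\in\mathcal A_+$ with $J_{\gamma_*}(X)<1$, contradicting (c). So $\delta\to2\pi$ as $\gamma\uparrow\gamma_*$. Finally,
\begin{align*}
\pi n\gamma\min\{1,\sqrt{2/\alpha}\}\leq\delta(\gamma)\leq\pi n\gamma\max\{1,\sqrt{2/\alpha}\}.
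\end{align*}
The lower bound is \eqref{eq:bog}. For the upper bound let $\gamma_0=\gamma\max\{1,\sqrt{2/\alpha}\}$. If $n\gamma_0\geq2$ there is nothing to prove. Otherwise \eqref{eq:compare} holds with $\alpha_0=2$, and we compare with the Bogomolny string at coupling $\gamma_0$. In particular $\delta\to0$ as $\gamma\to0$, which completes the proof of (C).

\subsection{Large $\alpha$ behaviour}
Both limits in \eqref{eq:asym} rest on three pointwise estimates. Let $\gamma<\gamma_*$ and let $X$ be the conical minimiser. From $J_\gamma<1$ and $\int k_+e^{-K}ds\leq1$ we have
\begin{gather}
\int P^2f^2e^Kds\leq\frac1\gamma,\qquad\int(1-f)^2e^\Gamma ds\leq\frac2\gamma,\nonumber\\
\int\dot f^2e^{-K}ds\leq\frac1\gamma,\qquad\int\dot P^2e^{-\Gamma}ds\leq\frac\alpha\gamma,\qquad\int(1-\dot\ell)^2e^{-K}ds\leq\frac12.\label{eq:ints}
\end{gather}
By \eqref{eq:Gamma}, $\Gamma$ increases from $-\infty$ to $\infty$, and
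\begin{align*}
\int_{-\infty}^se^\Gamma ds\leq\frac23e^{\Gamma(s)},\qquad\int_s^\infty\dot f^2e^{-\Gamma}ds\leq\frac{e^{-\Gamma(s)}}{\gamma}.
\end{align*}
We have $n-P=\int_{-\infty}^s|\dot P|\,ds$ and $(1-f)^2\leq2\int_s^\infty(1-f)|\dot f|\,ds$. Since $P$ is monotone, also $Pf^2\leq2\int_{-\infty}^sPf|\dot f|\,ds$. The Cauchy--Schwarz inequality now gives, at every $s$,
\begin{align}\label{eq:point}
(n-P)^2\leq\frac{2\alpha}{3\gamma}e^\Gamma,\qquad(1-f)^4\leq\frac{8}{\gamma^2}e^{-\Gamma},\qquad Pf^2\leq\frac2\gamma.
\end{align}

Suppose that $16<\gamma<\gamma_*$. Choose $s_0$ and $s_1$ with $P(s_0)=n/2$ and $\Gamma(s_1)=0$. By \eqref{eq:point}, $e^{\Gamma(s_0)}\geq3n^2\gamma/(8\alpha)\geq1/\alpha$ and $f(s_0)\leq2/\sqrt\gamma$, while $f\geq1-2/\sqrt\gamma$ on $[s_1,\infty)$. So $s_0<s_1$. Inequality \eqref{eq:Gamma} implies $\dot\Gamma\geq\sqrt{6\gamma}\,|\dot f|$, and integrating this over $[s_0,s_1]$ we get
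\begin{align*}
\sqrt{6\gamma}\leq\ln\alpha+4\sqrt6.
\end{align*}
This is the required upper bound for $\gamma_*$.

For the lower bound let $T=\sqrt{2\gamma/3}$. Let $P$ fall linearly from $n$ to $0$ on $[-1,0]$, and let $f$ rise linearly from $0$ to $1$ on $[0,T]$. Let $e^{2\ell(0)}=\gamma/\alpha$, with $\dot\ell=1/2$ on $[0,T]$ and $\dot\ell=1$ elsewhere. Then $Pf=0$, $K(0)\leq e^2n^2$, and $\dot\Gamma=3$ on $[0,T]$. Hence
\begin{align*}
J_\gamma\leq\frac\gamma2\int_{-\infty}^Te^\Gamma ds\leq\frac\gamma3e^{\Gamma(T)}\leq\frac{C\gamma^2}{\alpha}e^{\sqrt{6\gamma}},
\end{align*}
where $C$ depends only on $n$. If $\sqrt{6\gamma}=(1-\varepsilon)\ln\alpha$ with fixed $\varepsilon\in(0,1)$, the right side tends to zero as $\alpha\to\infty$. This proves the second formula in \eqref{eq:asym}.

\subsection{Small $\alpha$ behaviour}
Now let $T=\frac12\ln(1/\alpha)\to\infty$. We have to show that $n^2T\gamma_*\to1$. Fix $\varepsilon\in(0,1)$.

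For the lower bound take $\ell=s$, let $f$ rise linearly from $0$ to $1$ on $[-1,0]$, and let $P$ fall linearly from $n$ to $0$ on $[T,T+1]$. Then $K\leq\gamma(1+n^2)$ and
\begin{align*}
J_\gamma\leq\gamma e^{\gamma(1+n^2)}\left[n^2(T+2)+1\right].
\end{align*}
For $\gamma=(1-\varepsilon)/(n^2T)$ and large $T$ this is less than $1$. So $\liminf n^2T\gamma_*\geq1$.

For the upper bound take $\gamma=(1-\varepsilon)\gamma_*$ and the conical minimiser. We know that $c/T\leq\gamma\leq2$, so $\ln\gamma=o(T)$. Define $s_1$ by $e^{\Gamma(s_1)}=8/(\gamma^2\varepsilon^4)$. By \eqref{eq:point} and $K\geq0$,
\begin{align*}
f\geq1-\varepsilon\mbox{ on }[s_1,\infty),\qquad P(s_1)=n-o(1),\qquad\ell(s_1)\leq\Gamma(s_1)/2=o(T).
\end{align*}
For small $\alpha$ there is thus $s_2>s_1$ with $P(s_2)=(1-\varepsilon)n$. The integral of $Pf|\dot P|$ over $[s_1,s_2]$ is bounded below by a positive constant, while \eqref{eq:ints} gives
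\begin{align*}
\int_{s_1}^{s_2}Pf|\dot P|e^{-\ell}ds\leq\frac{\sqrt\alpha}{\gamma}.
\end{align*}
Therefore $\ell(s_3)\geq T-o(T)$ at some $s_3\in[s_1,s_2]$. Let $S=\int_{s_1}^{s_3}e^Kds$. The last inequality in \eqref{eq:ints} shows that
\begin{align*}
T-o(T)\leq\ell(s_3)-\ell(s_1)\leq\int_{s_1}^{s_3}\left(1+|1-\dot\ell|\right)ds\leq S+\sqrt{S/2},
\end{align*}
so $S\geq T-o(T)$. On the other hand $1>J_\gamma\geq\gamma(1-\varepsilon)^4n^2S$. Hence $\limsup n^2T\gamma_*\leq(1-\varepsilon)^{-5}$. Letting $\varepsilon\to0$ completes the proof of (D).

\section{Summary}\label{sec:summary}
We have determined, for every Higgs coupling and every winding number, the gravitational couplings for which the Einstein--Abelian Higgs equations have an open string. They form the interval $(0,\gamma_*]$, with $\gamma_*$ given by formula \eqref{eq:gstar}. Below $\gamma_*$ there are at least two strings: a conical one, which minimises the C-energy, and a Melvin one, which minimises its renormalised version. As $\gamma$ increases to $\gamma_*$, the least deficit angle increases to $2\pi$, and a subsequence of the conical minimisers converges to a cylindrical string. The critical coupling equals $2/n$ in the Bogomolny case and depends logarithmically on $\alpha$ at both extremes.

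Two parts of the numerical picture of \cite{CLV} are not proved here. The first is uniqueness. The computations show only one string of each type, and a cylindrical string only at $\gamma=\gamma_*$, whereas our argument does not exclude additional strings for $\gamma\leq\gamma_*$. The second is the structure of the closed solutions. We have shown that for $\gamma>\gamma_*$ every solution with a regular axis ends at a finite radius, but we have not constructed the particular inverted-cone and Kasner solutions described in \cite{LG89,Ort91,CLV}.

\end{document}
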